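\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ph}{\varphi}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}}

\begin{document}

\title[Sharp uniqueness for the harmonic map heat flow]{The sharp uniqueness threshold and the classification of solutions for the corotational harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
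We consider the corotational harmonic map heat flow from $\R^d$ to $\mathbb S^d$, $3\le d\le 6$, for bounded data whose angle has a limit $\ell\in[0,\pi]$ at the origin. We find constants $\frac\pi2=\delta_0>\delta_1>\dots\to0$ such that, if $\delta_{n+1}<|\ell-\frac\pi2|<\delta_n$, the bounded weak solutions form, near $t=0$, exactly $2n+1$ discs, of dimensions $0,0,1,1,\dots,n-1,n-1,n$. No energy inequality is assumed. For data which are H\"older continuous at the origin, uniqueness holds if and only if $|\ell-\frac\pi2|>\delta_1$. At the threshold, a perturbation of size $|\log r|^{-2}$ can restore uniqueness, and we determine the sharp constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation and its equivariant reduction}

For maps $u$ from $\R^d$ to the sphere $\mathbb S^d\subset\R^{d+1}$, the harmonic map heat flow reads $\partial_tu-\Delta u=|\nabla u|^2u$. For corotational maps $u=(\cos h,\frac{x}{|x|}\sin h)$, where $h=h(t,r)$ and $r=|x|$, it becomes
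\begin{equation}\label{eq}
\begin{cases}
\displaystyle h_t-h_{rr}-\frac kr h_r+\frac{F(h)}{r^2}=0,\\
h(t=0)=h_0,
\end{cases}
\qquad k=d-1,\qquad F(h)=\frac k2\sin 2h.
\end{equation}
By a \emph{solution} we always mean a bounded radial function on $[0,T]\times\R^d$ which satisfies~\eqref{eq} in the sense of distributions. Nothing is prescribed at $r=0$, and no energy inequality is required. Solutions exist for all $h_0\in L^\infty$. The equation has the symmetries $h\mapsto-h$ and $h\mapsto\pi-h$.

In the variables $s=\log t$, $\rho=r/\sqrt t$, the function $v(s,\rho)=h(t,r)$ satisfies
\begin{equation}\label{ss}
\cP v:=v_s-\cA v+\frac{F(v)}{\rho^2}=0,\qquad \cA=\frac1M\partial_\rho M\partial_\rho,\qquad M=\rho^ke^{\rho^2/4}.
\end{equation}
A \emph{profile} is a bounded solution on $(0,\infty)$ of
\begin{equation}\label{ode}
\cA\psi=\rho^{-2}F(\psi).
\end{equation}
Each profile gives an expander $\psi(r/\sqrt t)$, which solves~\eqref{eq} with constant data $\psi(\infty)$.

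\subsection{Earlier results on uniqueness}

In dimension $d\ge3$, the harmonic map heat flow has global weak solutions (Chen--Struwe~\cite{CS}), which need not be unique (Coron~\cite{Co}). Well-posedness holds under smallness conditions in $L^\infty$ or $BMO$ (Koch--Lamm~\cite{KL}, Wang~\cite{Wa}). For $3\le d\le6$, Germain and Rupflin~\cite{GR} showed that the number of profiles with limit $\ell$ tends to infinity as $\ell\to\frac\pi2$. Non-uniqueness through expanders had been announced by Angenent, Ilmanen and Vel\'azquez, see~\cite{Il}.

The closest work to ours is that of Germain, Ghoul and Miura~\cite{GGM}. They proved that solutions of~\eqref{eq} are unique if $d\ge7$. For $3\le d\le 6$ and continuous data with $|\partial_r^jh_0|\lesssim r^{-j}$, $j=1,2$, they obtained two results.
\begin{itemize}
\item If $|h_0(r)-\ell|\lesssim r$ with $\ell$ close enough to $\frac\pi2$, there are at least two solutions, each close to a stable expander.
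\item There is at most one solution which satisfies the local energy inequality and stays strictly inside the northern hemisphere near $(t,r)=(0,0)$.
\end{itemize}
Two questions remain: \textbf{for which data is the solution unique, with no side condition? When it is not, what are all the solutions?} They are the subject of this paper. From now on, $3\le d\le6$.

\subsection{Obtained results}

\subsubsection{Expanders}

For $\alpha\ge0$, let $\psi_\alpha$ be the profile with $\psi_\alpha(0)=0$, $\psi_\alpha'(0)=\alpha$, and let
$$
B(\alpha)=\psi_\alpha(\infty)-\frac\pi2 .
$$
For $\psi=\psi_\alpha$ or $\pi-\psi_\alpha$, the operator $\cL_\psi=\cA-\rho^{-2}F'(\psi)$ is self-adjoint in $\cH=L^2(M\,d\rho)$, with discrete spectrum. The \emph{index} of $\psi$ is the number of its positive eigenvalues, and $\psi$ is \emph{nondegenerate} if $0$ is not an eigenvalue. Our first result is the complete bifurcation diagram.

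\begin{theorem}\label{thm:profiles}
There exist $0=\alpha_0<\alpha_1<\dots\to\infty$ and $\frac\pi2=\delta_0>\delta_1>\dots\to0$, depending only on $d$, with $\delta_1<\frac\pi4$ and the following properties.
\begin{itemize}
\item[(i)] The critical points of $B$ are the $\alpha_n$, $n\ge1$. They satisfy $B(\alpha_n)=(-1)^{n+1}\delta_n$ and $B''(\alpha_n)\neq0$.
\item[(ii)] If $\alpha_n<\alpha<\alpha_{n+1}$, then $\psi_\alpha$ is nondegenerate of index $n$.
\item[(iii)] If $\delta_{n+1}<|\ell-\frac\pi2|<\delta_n$, exactly $2n+1$ profiles have limit $\ell$. They are nondegenerate; there are two of each index $j<n$ and one of index $n$. The same holds, with $n=0$, for $\ell\in\{0,\pi\}$.
\item[(iv)] If $|\ell-\frac\pi2|=\delta_n$, $n\ge1$, there are $2n$ profiles with limit $\ell$, exactly one of them degenerate. For $\ell=\frac\pi2$, the profiles are the constant $\frac\pi2$ and two nondegenerate profiles of each index.
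\end{itemize}
\end{theorem}

\begin{remark}
Biernat and Bizo\'n~\cite{BB} studied $B$ by formal asymptotics and numerically, and predicted (ii) by a turning point argument. The main point in our proof is the sign of $B''$ at the critical points, which shows that the index never decreases. The numbers $\alpha_1$ and $\frac\pi2+\delta_1$ are those denoted $\alpha^*$ and $\ell^*$ in~\cite{GGM}, and the exceptional set of parameters excluded there is empty.
\end{remark}

\subsubsection{Classification of solutions}

We only ask that the data have a limit at the origin in the mean:
\begin{equation}\label{mean}
h_0\in L^\infty,\qquad \lim_{r\to0}\ \frac{d}{r^d}\int_0^rh_0(r')\,r'^{\,d-1}\,dr'=\ell\in[0,\pi].
\end{equation}
By symmetry, the restriction to $[0,\pi]$ is no loss of generality.

\begin{theorem}\label{thm:class}
Assume~\eqref{mean}.
\begin{itemize}
\item[(i)] For every solution $h$ there is a profile $\psi$ with $\psi(\infty)=\ell$, called the profile of $h$, such that $v(s,\cdot)\to\psi$ in $C^2_{\rm loc}(0,\infty)$ as $s\to-\infty$. Unless $\psi\equiv\frac\pi2$, the map $u$ is smooth for small $t>0$ and
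\begin{equation}\label{conv}
\sup_{\rho>0}\ \rho^{-1}|v(s,\rho)-\psi(\rho)|\to0\qquad\text{as }s\to-\infty.
\end{equation}
\item[(ii)] Let $\psi$ be a nondegenerate profile of index $j$ with limit $\ell$. For all small $T$ there is a set $\mathcal D_T(\psi)\subset L^\infty$ of solutions on $[0,T]$ with profile $\psi$, homeomorphic to the closed unit ball of $\R^j$. Its elements give smooth maps for $t>0$, and no two of them agree near $t=0$. Every solution with profile $\psi$ belongs to $\mathcal D_T(\psi)$ once $T$ is small enough.
\item[(iii)] If $|\ell-\frac\pi2|<\delta_1$, the two solutions whose profiles have index $0$ are extremal: every solution lies between them for small $t$.
\end{itemize}
In particular, if $\delta_{n+1}<|\ell-\frac\pi2|<\delta_n$, the solutions near $t=0$ form exactly $2n+1$ discs, of dimensions $0,0,1,1,\dots,n-1,n-1,n$.
\end{theorem}

\begin{remark}
Suppose that $|\partial_r^jh_0|\lesssim r^{-j}$ for $j=1,2$. Then~\eqref{conv} and parabolic regularity give $|\nabla u|^2+|\partial_tu|\lesssim(t+r^2)^{-1}$, and the local energy inequality follows by~\cite[Appendix B]{GGM}. Thus, for $\ell\ne\frac\pi2$, this inequality excludes no solution near $t=0$.
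\end{remark}

\subsubsection{Uniqueness}

We say that \emph{uniqueness holds} for $h_0$ if there is $T>0$ such that any two solutions agree for $t\le T$, as long as both are defined. We say that it \emph{fails} if there are two solutions which agree on no interval $[0,T]$.

\begin{theorem}\label{thm:unique}
\begin{itemize}
\item[(i)] Under~\eqref{mean}, uniqueness holds if $|\ell-\frac\pi2|>\delta_1$ and fails if $|\ell-\frac\pi2|<\delta_1$.
\item[(ii)] Let $h_0\in L^\infty$ tend to $\frac\pi2\pm\delta_1$ as $r\to0$, and set
$$
\Lambda(r)=\Big(\big|h_0(r)-\tfrac\pi2\big|-\delta_1\Big)\log^2r .
$$
Let $c_d>0$ be the constant in~\eqref{cd}. Then uniqueness holds if $\liminf_{r\to0}\Lambda>c_d$ and fails if $\limsup_{r\to0}\Lambda<c_d$.
\end{itemize}
In particular, if $h_0\in L^\infty$ and $h_0(r)=\ell+o(|\log r|^{-2})$ as $r\to0$, with $\ell\in[0,\pi]$, then
$$
\text{uniqueness holds}\quad\Longleftrightarrow\quad\big|\ell-\tfrac\pi2\big|>\delta_1 .
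$$
\end{theorem}

The same threshold governs data with no limit at all.

\begin{theorem}\label{thm:rough}
Let $h_0\in L^\infty$.
\begin{itemize}
\item[(i)] If $\limsup_{r\to0}|h_0|<\frac\pi2$, there is a solution with $\limsup_{(t,r)\to0}|h|<\frac\pi2$, and any two such solutions agree for small $t$.
\item[(ii)] If $\limsup_{r\to0}|h_0|<\frac\pi2-\delta_1$, uniqueness holds. If $\|h_0\|_\infty<\frac\pi2-\delta_1$, the solution is unique for all times, and $u$ is smooth for all $t>0$.
\item[(iii)] If $\limsup_{r\to0}|h_0-\frac\pi2|<\delta_1$, uniqueness fails.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) is the selection criterion of~\cite{GGM}, freed from the continuity of $h_0$, the bounds on its derivatives and the energy inequality. The constants in (ii) and (iii) are optimal by Theorem~\ref{thm:unique}.
\end{remark}

\subsection{Related results and questions}

\subsubsection{Expanders without symmetry}
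Expanders for more general homogeneous data were constructed by Deruelle and Lamm~\cite{DL}. Li~\cite{Li} used expanders to obtain non-uniqueness from non-minimizing homogeneous harmonic maps. By means of a relative entropy, Deruelle~\cite{De} showed that suitable solutions with homogeneous data have expanders as blow-up limits. The use of unstable self-similar solutions as a source of non-uniqueness appears in Jia--\v Sver\'ak~\cite{JS} for the Navier--Stokes equation; see~\cite{DOS} for the Ricci flow.

\subsubsection{Methods}
Counting zeros to prove convergence in one space dimension is classical, see Matano~\cite{Ma} and Angenent~\cite{An}. So is comparison with a tangent member of a family of solutions, see Galaktionov~\cite{Ga}. We compare with \emph{unbounded} solutions of~\eqref{ode}, which makes any information at $r=0$ unnecessary. The discs come from the Lyapunov--Perron method, in weighted $L^\infty$ spaces similar to those of~\cite{GGM}. The constant $c_d$ arises from Kneser's oscillation criterion. Theorem~\ref{thm:rough}~(i) is a scalar version, for singular solutions, of the maximum principle of J\"ager and Kaul~\cite{JK}.

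\subsubsection{What is not covered}
All our statements concern corotational solutions. We do not describe the full set of solutions whose profile is degenerate or equal to $\frac\pi2$. Nor do we decide uniqueness for every datum which oscillates across the thresholds above.

\subsection{Plan of the paper}
Theorems~\ref{thm:profiles}, \ref{thm:class}, \ref{thm:unique} and~\ref{thm:rough} are proved in Sections~\ref{sec:ode}, \ref{sec:class}, \ref{sec:unique} and~\ref{sec:rough} respectively. The appendices contain the behavior of~\eqref{ode} at infinity, and the regularity and comparison lemmas for bounded solutions.

\subsection{Notations and conventions}
We write $A\lesssim A'$ if $A\le CA'$ for a constant $C$. Pointwise limits of $h_0$ are essential limits. The letter $v$ always denotes $h$ in self-similar variables.

Let $G(h)=kh-F(h)$, so that $G'(h)=2k\sin^2h$ and
\begin{equation}\label{G}
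|G'(a+b)-G'(a)|\le2k|b|\,(2|a|+|b|).
\end{equation}
Viewed as a radial function on $\R^{d+2}$, $U=h/r$ satisfies
\begin{equation}\label{lift}
U_t-\Delta_{d+2}U=r^{-3}G(rU).
\end{equation}
The right-hand side is smooth in $(r^2,U)$, and its derivative in $U$ is bounded by $2kU^2$. Hence bounded solutions of~\eqref{lift} are smooth across $r=0$, and the usual interior estimates, uniqueness and comparison principle apply to them. We call $h$ \emph{regular} on $(0,T]$ if, for some $m\in\Z$, the function $(h-m\pi)/r$ is bounded on $[t_1,T]\times\R^d$ for each $t_1>0$. The map $u$ is then smooth.

\section{The bifurcation diagram of self-similar expanders}\label{sec:ode}

\subsection{First properties of the profiles}
Let a dot denote the derivative in $\tau=\log\rho$, and set
$$
z=\frac{\rho^2}2,\qquad\gamma=k-1+z,\qquad p=\dot\psi,\qquad E=p^2+k\cos^2\psi .
$$
Then $\dot\gamma=\dot z=2z$, and~\eqref{ode} gives
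\begin{equation}\label{pend}
\dot p+\gamma p=F(\psi),\qquad\dot E=-2\gamma p^2 .
\end{equation}
The function $\psi_\alpha(\rho)/\rho$ is smooth in $(\alpha,\rho)$ and even in $\rho$. This and the next lemma are essentially contained in~\cite{GR,GGM}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] Every profile satisfies $|p|\le1$.
\item[(ii)] The profiles are the constants in $\frac\pi2+\pi\Z$ and the functions $m\pi\pm\psi_\alpha$, $m\in\Z$, $\alpha\ge0$.
\item[(iii)] For $\alpha>0$, $\psi_\alpha$ increases until it first reaches $\frac\pi2$, and $0<\psi_\alpha<\frac{3\pi}4$ on $(0,\infty]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $|F|\le\frac k2<\gamma$. If $|p(\tau_0)|>1$, then $|p|$ is decreasing on $(-\infty,\tau_0]$, so $\psi$ is unbounded.

(ii) Since $E$ is bounded, $\int_{-\infty}^0p^2\,d\tau<\infty$. As $\dot p$ and $\ddot p$ are bounded for $\tau\le0$, both $p$ and $\dot p$ tend to $0$ at $-\infty$. So $\psi$ tends to a zero of $F$. If this is an odd multiple of $\frac\pi2$, then $E(-\infty)=0$, hence $E\equiv0$ and $\psi$ is constant. Otherwise we may assume that the limit is $0$. The autonomous system for $(\psi,p,\rho)$ has a diagonalizable linearization at the origin, with eigenvalues $1,1,-k$. Hence $\psi=O(\rho)$. By~\eqref{lift}, $\psi/\rho$ is smooth, and it is determined by its value at $0$.

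(iii) While $0<\psi_\alpha<\frac\pi2$, the function $M\psi_\alpha'$ increases, so $\psi_\alpha'>0$. If $\psi_\alpha$ reaches $\frac\pi2$, then $0<E=p^2\le1$ at that point. Afterwards $2\cos^2\psi_\alpha\le E<1$, also in the limit $\rho\to\infty$.
\end{proof}

Let $\ph_\alpha=\partial_\alpha\psi_\alpha$. It solves $\cL_{\psi_\alpha}\ph_\alpha=0$ with $\ph_\alpha\sim\rho$ at $0$. By Lemma~\ref{lem:inf}, $B$ is smooth, $B'(\alpha)=\ph_\alpha(\infty)$, and $\psi_\alpha$ is degenerate exactly when $B'(\alpha)=0$. By Sturm's oscillation theorem~\cite[Ch.~14]{We}, the index of $\psi_\alpha$ is the number of zeros of $\ph_\alpha$ in $(0,\infty)$. For $\alpha=0$, $M\ph_0'$ is increasing, so the index is $0$ and $B'(0)>0$.

\subsection{Study of the turning points}

\begin{lemma}\label{lem:close}
For all $\alpha,\rho>0$, we have $\displaystyle|\alpha\ph_\alpha-\rho\psi_\alpha'|\le\frac{2z}{k+2}$.
\end{lemma}

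\begin{proof}
The operator $\partial_\tau^2+\gamma\partial_\tau-F'(\psi_\alpha)$ sends $\ph_\alpha$ to $0$ and $p$ to $-2zp$. Write $\alpha\ph_\alpha-p=z\xi$ and set $\zeta=\dot\xi+2\xi$. Then
$$
\dot\xi+2\xi=\zeta,\qquad\dot\zeta+(\gamma+2)\zeta=2p+F'(\psi_\alpha)\xi .
$$
Both $\xi$ and $\zeta$ are $O(\rho)$ as $\rho\to0$, because $\psi_\alpha=\alpha\rho+O(\rho^3)$. We have $\gamma+2\ge k+1$, $|p|\le1$ and $|F'|\le k$. Taking suprema over any half-line $(-\infty,\tau_0]$, we get
$$
2\sup|\xi|\le\sup|\zeta|\le\frac{2+k\sup|\xi|}{k+1}.
$$
Hence $(k+2)\sup|\xi|\le2$.
\end{proof}

\begin{proposition}\label{prop:fold}
If $B'(\alpha)=0$ and $\ph_\alpha$ has $j$ zeros in $(0,\infty)$, then $(-1)^jB''(\alpha)<0$.
\end{proposition}

\begin{proof}
We drop the index $\alpha$. By Lemma~\ref{lem:inf}~(iii), $\ph=O(1/(\rho M))$ at infinity, and $\lambda=\lim(-M\ph')$ is nonzero, of sign $(-1)^j$. Let $Y=(M/\rho)^{1/2}\ph$. Multiply $\cL_\psi\partial_\alpha^2\psi=\rho^{-2}F''(\psi)\ph^2$ by $M\ph$ and integrate by parts:
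\begin{equation}\label{Bpp}
\lambda B''(\alpha)=\int_\R F''(\psi)\,\ph\,Y^2\,d\tau .
\end{equation}
Next, $\ddot Y=qY$ with $q=F'(\psi)+\frac14\gamma^2+\frac12\dot\gamma$. The function $\dot Y^2-qY^2$ vanishes at $\pm\infty$, and its derivative is $-\dot qY^2$. Therefore
$$
0=\int_\R\dot q\,Y^2\,d\tau=\int_\R\big[F''(\psi)p+z(\gamma+2)\big]Y^2\,d\tau .
$$
Subtract this from $\alpha$ times~\eqref{Bpp}. By Lemma~\ref{lem:close} and $|F''|\le2k$,
$$
\alpha\lambda B''(\alpha)=\int_\R\big[F''(\psi)(\alpha\ph-p)-z(\gamma+2)\big]Y^2\,d\tau\le\Big(\frac{4k}{k+2}-k-1\Big)\int_\R zY^2\,d\tau .
$$
The right-hand side is negative, since $(k+1)(k+2)>4k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:profiles}}
Let $R_0$ be as in Lemma~\ref{lem:inf}~(ii).

\step{Step 1: The index increases by one at each critical point.}
The zeros of $\ph_\alpha$ are simple, so their number is locally constant where $B'\ne0$. Suppose that $B'(\alpha)=0$ and that $\ph_\alpha$ has $j$ zeros. By Lemma~\ref{lem:inf}~(ii), they lie in $(0,R_0)$. For $\beta\ne\alpha$ close to $\alpha$, $\ph_\beta$ has $j$ zeros in $(0,R_0]$. By the same lemma, it has no other zero if $B'(\beta)$ has sign $(-1)^j$, and exactly one otherwise. By Proposition~\ref{prop:fold}, the first case occurs for $\beta<\alpha$ and the second for $\beta>\alpha$.

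\step{Step 2: The limit $\alpha\to\infty$.}
The function $\psi_\alpha(\rho/\alpha)$ converges in $C^1_{\rm loc}$ to the solution $Q\sim\rho$ of $\ddot Q+(k-1)\dot Q=F(Q)$. Its energy $E$ decreases strictly from $k$, so $(Q,\dot Q)\to(\frac\pi2,0)$. This point is a focus, because $(k-1)^2<4k$ for $2\le k\le5$. Thus $\dot Q$ changes sign infinitely often.

By Lemma~\ref{lem:close}, $\alpha\ph_\alpha(\rho/\alpha)\to\rho Q'(\rho)$, so the index tends to infinity. With Step 1, the critical points form a sequence $\alpha_1<\alpha_2<\dots\to\infty$, and (ii) holds. Since $E$ is decreasing, we also get $\psi_\alpha\to\frac\pi2$ uniformly on $[R_0,\infty]$.

\step{Step 3: The branches are nested.}
Set $B_n=B(\alpha_n)$, $\delta_n=(-1)^{n+1}B_n$ and
$$
\Gamma(\alpha)=\big(B(\alpha),\ \psi_\alpha(R_0)-\tfrac\pi2\big)\in\R^2 .
$$
By Lemma~\ref{lem:inf}~(ii), applied to a difference, a solution of~\eqref{ode} is determined by its values at $R_0$ and $\infty$. So $\Gamma$ is injective, and it meets neither the origin nor the curve $-\Gamma$, which represents the profiles $\pi-\psi_\alpha$. By Step 2, $\Gamma(\alpha)\to0$.

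The arc $\Gamma_n=\Gamma([\alpha_n,\alpha_{n+1}])$ is a graph over the interval $I_n$ with endpoints $B_n$, $B_{n+1}$. Since $\ph_{\alpha_{n+1}}(R_0)$ has sign $(-1)^n$, the arc $\Gamma_{n+1}$ lies above $\Gamma_n$ for even $n$, and below it for odd $n$. Let $D_n$ be the set of points strictly between these two graphs, over $I_n\cap I_{n+1}$. It has no point of abscissa $B_{n+1}$. By the intermediate value theorem:
\begin{itemize}
\item[$(*)$] a continuous graph over a subinterval of $I_n\cap I_{n+1}$, which meets $D_n$ but not $\Gamma_n\cup\Gamma_{n+1}$, lies in $D_n$, and so does not reach the abscissa $B_{n+1}$.
\end{itemize}

We have $I_1\subset I_0$, because $B\ge-\frac\pi2=B_0$. Suppose that $I_{n+1}\subset I_n$. The arc $\Gamma_{n+2}$ leaves $\Gamma_{n+1}$ on the side of $\Gamma_n$, so it enters $D_n$. By $(*)$, $I_{n+2}\subset I_{n+1}\setminus\{B_{n+1}\}$ and $D_{n+1}\subset D_n$. By induction this holds for all $n$. As $\Gamma\to0$, it follows that $\delta_n>0$ and that the origin belongs to every $D_n$. Therefore $\Gamma_n$ crosses the vertical axis at a height $(-1)^{n+1}y_n$ with $y_n>0$.

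\step{Step 4: The sequence $\delta_n$ decreases.}
By Lemma~\ref{lem:basic}, $\delta_1<\frac\pi4<\delta_0$. Suppose that $\delta_{n+1}<\delta_n$. Then $-\Gamma_n$ is a graph over an interval containing $0$ and $B_{n+1}$. By $(*)$, its point $(0,(-1)^ny_n)$ is not in $D_n$, so $y_n>y_{n+1}$. This means that the point $(0,(-1)^{n+1}y_{n+1})$ of $-\Gamma_{n+1}$ is in $D_n$. By $(*)$ again, $-\Gamma_{n+1}$ does not reach the abscissa $B_{n+1}$. It ends at the abscissa $-B_{n+2}$, which has the same sign as $B_{n+1}$. Hence $\delta_{n+2}<\delta_{n+1}$. This proves (i).

\step{Step 5: Counting.}
By Lemma~\ref{lem:basic}, the profiles with limit $\ell=\frac\pi2+b\in[0,\pi]$, other than $\frac\pi2$, are the $\psi_\alpha$ with $B(\alpha)=b$ and the $\pi-\psi_\alpha$ with $B(\alpha)=-b$. The function $(-1)^jB$ increases from $-\delta_j$ to $\delta_{j+1}$ on $[\alpha_j,\alpha_{j+1}]$. This gives (iii) and (iv). \qed

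\section{Classification of bounded solutions}\label{sec:class}

The functions $r^{d-1}\mathbf 1_{(0,a)}$ span a dense subspace of $L^1(0,\infty)$. So~\eqref{mean} implies that
\begin{equation}\label{weak}
h_0(e^{s/2}\,\cdot)\to\ell\quad\text{weak-$*$ in }L^\infty(0,\infty)\text{ as }s\to-\infty .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:class}~(i): convergence to a profile}
We use the following theorem of Angenent~\cite{An}. Let $f$ solve $f_s=f_{\rho\rho}+bf_\rho+cf$ on a rectangle, with smooth coefficients, and suppose that $f\neq0$ on the lateral sides. Then, after the initial time, the number of zeros of $f(s,\cdot)$ is finite and nonincreasing. It drops strictly across any time at which there is a multiple zero.

\step{Step 1: The limits are stationary.}
Let $s_n\to-\infty$. By Lemma~\ref{lem:reg}, a subsequence of $v(s_n+\cdot,\cdot)$ converges in $C^\infty_{\rm loc}(\R\times(0,\infty))$ to a solution $\bar v$ of~\eqref{ss}. By~\eqref{duhamel} and~\eqref{weak}, $|\bar v-\ell|\le C_0\rho^{-2}$. We claim that $\bar v_s\equiv0$.

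Let $\Phi_\rho$ be the diffeomorphism of $\R^2$ which sends the Cauchy data at $1$ of a solution of~\eqref{ode} to its Cauchy data at $\rho$. Define $\Sigma(s,\rho)$ by $\Phi_\rho(\Sigma)=(\bar v,\bar v_\rho)$. Differentiating and using~\eqref{ss},
$$
D\Phi_\rho\,\Sigma_s=(\bar v_s,\bar v_{s\rho}),\qquad D\Phi_\rho\,\Sigma_\rho=(0,\bar v_s).
$$
The Jacobian of $\Sigma$ is thus a nonzero multiple of $\bar v_s^2$. If $\bar v_s\not\equiv0$, the image of $\Sigma$ contains an open set.

By Lemma~\ref{lem:basic}~(ii), the Cauchy data of the profiles form a null set. So do those of the solutions with limit $\ell$, since the limit at infinity is a submersion by Lemma~\ref{lem:inf}. Hence there is a solution $S$ of~\eqref{ode}, unbounded near $0$ and with $S(\infty)\ne\ell$, such that $\bar v(s_*,\cdot)-S$ has a multiple zero $\rho_*$ for some $s_*$. Choose $\rho_1<\rho_*<\rho_2$ with
$$
|S(\rho_1)|>\|h\|_\infty,\qquad|S(\rho_2)-\ell|>C_0\rho_2^{-2}.
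$$
Then $\bar v-S$ does not vanish at $\rho_1$ or $\rho_2$, and neither does $v-S$ for $s$ near $-\infty$. Let $\bar Z(s)$ and $Z(s)$ be their numbers of zeros in $[\rho_1,\rho_2]$.

By Angenent's theorem there are times $s_-<s_*<s_+$ at which $\bar v-S$ has only simple zeros, and $\bar Z(s_-)>\bar Z(s_+)$. For large $n$, $Z(s_n+s_\pm)=\bar Z(s_\pm)$. But $Z$ is monotone, so it has a single limit at $-\infty$. This contradiction proves the claim.

\step{Step 2: The limit is unique.}
The set of limit points of $v(s,\cdot)$ in $C^2_{\rm loc}(0,\infty)$ is compact and connected. By Step 1 it consists of profiles with limit $\ell$, so it is countable by Theorem~\ref{thm:profiles}. It is therefore a single profile $\psi$.

\step{Step 3: Regularity.}
If $\psi\not\equiv\frac\pi2$, we may assume by symmetry that $\psi=\psi_\alpha$. Choose $R$ with $\psi(R)<\frac\pi4$. Then $|v(s,R)|\le\frac\pi4$ for $s$ near $-\infty$, and Corollary~\ref{cor:reg} gives $|v|\lesssim\rho$. So $h$ is regular for small $t$. The interior estimates for~\eqref{lift} show that the functions $v(s,\rho)/\rho$ are equicontinuous up to $\rho=0$. They are also $O(1/\rho)$ at infinity, and~\eqref{conv} follows. \qed

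\subsection{The linearized problem}
Let $\psi=\psi_\alpha$ be nondegenerate of index $j$, and let $w=\rho/(1+\rho^2)$. Given $s_0$, let $X$ be the space of functions $g$ on $(-\infty,s_0]\times(0,\infty)$ for which $\|g(s)/w\|_\infty$ is bounded and tends to $0$ as $s\to-\infty$. Its norm is $\|g\|_X=\|g/w\|_\infty$. Define $X_\cH$ in the same way, using $\|g(s)\|_\cH$.

\begin{lemma}\label{lem:lin}
The solutions in $X$ of $(\partial_s-\cL_\psi)g=0$ form a space $\mathcal K$ of dimension $j$. There is a linear operator $\cG$ on $X$, bounded independently of $s_0$, such that $(\partial_s-\cL_\psi)\cG f=f$.
\end{lemma}

\begin{proof}
\underline{Step 1: A damped operator.}
On $g/\rho$, the operator $\cL_0=\cA-k\rho^{-2}$ acts as $\Delta_{d+2}+\frac12\rho\partial_\rho+\frac12$. It generates a rescaled heat semigroup, and $\cL_0\le-\frac{d+1}2$ in $\cH$, see~\cite{EK}. Since $d\geq3$,
$$
\frac{\cL_0w}{w}=\frac12-\frac{\rho^2+2d+4}{1+\rho^2}+\frac{8\rho^2}{(1+\rho^2)^2}\le-\frac12 .
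$$
We have $\cL_\psi=\cL_0+V$, where $V=2k\rho^{-2}\sin^2\psi$ is bounded. Fix $R$ with $V\le\frac14$ for $\rho>R$, and set $V_1=V\mathbf 1_{\rho\le R}$, $\cL_1=\cL_\psi-V_1$. Then $e^{s\cL_1}$ has norm at most $e^{-s/4}$ in $\cH$ and, by the maximum principle, for the norm $\|\cdot/w\|_\infty$. Therefore
$$
\cG_1f(s)=\int_{-\infty}^se^{(s-s')\cL_1}f(s')\,ds'
$$
is bounded on $X$ and on $X_\cH$. In each space it gives the only solution of $(\partial_s-\cL_1)g=f$. Multiplication by $V_1$ maps $X$ into $X\cap X_\cH$.

\step{Step 2: From $X_\cH$ to $X$.}
Suppose that $g\in X_\cH$, $f\in X$ and $(\partial_s-\cL_\psi)g=V_1f$. Local parabolic estimates in $\R^{d+2}$ give
$$
\sup_{\rho\le R}\frac{|g(s,\rho)|}{\rho}\lesssim\sup_{s-1\le s'\le s}\big(\|g(s')\|_\cH+\|f(s')/w\|_\infty\big).
$$
Hence $V_1g\in X$. Since $g=\cG_1V_1(f+g)$, we get $g\in X$ and $\|g\|_X\lesssim\|g\|_{X_\cH}+\|f\|_X$.

\step{Step 3: Conclusion.}
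Let $P_\pm$ be the projections on the positive and negative spectral subspaces of $\cL_\psi$. For $f\in X$, let $g_0=\cG_1f$ and
$$
g_1(s)=\int_{-\infty}^se^{(s-s')\cL_\psi}P_-V_1g_0(s')\,ds'-\int_s^{s_0}e^{(s-s')\cL_\psi}P_+V_1g_0(s')\,ds' .
$$
As $0$ is not in the spectrum, $g_1\in X_\cH$, and $(\partial_s-\cL_\psi)g_1=V_1g_0$. By Step 2, $\cG f=g_0+g_1$ has the required properties.

If $g\in\mathcal K$, then $g=\cG_1V_1g\in X_\cH$. So $g$ is a combination of the functions $e^{\mu_is}e_i$, where $e_1,\dots,e_j$ are the eigenfunctions with eigenvalues $\mu_i>0$. Conversely, these functions belong to $X$ by Step 2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}~(ii): construction of the discs}
By symmetry, assume that $\psi=\psi_\alpha$.

\step{Step 1: Removing the data.}
Let $f_0=h_0-\ell$ and $W=r\,e^{t\Delta_{d+2}}(f_0/r)$. In self-similar variables, $(\partial_s-\cL_0)W=0$ and
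$$
\frac{W(s,\rho)}\rho=e^{\Delta_{d+2}}\Big(\frac{f_0(e^{s/2}\rho)}{\rho}\Big).
$$
Thus $|W|\lesssim\min(1,\rho)$. By~\eqref{weak}, $W/\rho\to0$ locally uniformly on $[0,\infty)$, so
$$
\eta(s):=\|W(s)/\rho\|_\infty\to0\qquad\text{as }s\to-\infty.
$$
Since $W_t-\Delta W=-kW/r^2$ in $\R^d$, the proof of~\eqref{duhamel} also gives $|W-e^{t\Delta}f_0|\lesssim\rho^{-2}$.

The function $v=\psi+W+g$ solves~\eqref{ss} if and only if
\begin{equation}\label{geq}
(\partial_s-\cL_\psi)g=\cN(g):=\rho^{-2}\big[G(\psi+W+g)-G(\psi)-G'(\psi)g\big].
\end{equation}
If $g\in X$ solves~\eqref{geq}, then $h$ is bounded and tends to $h_0$ almost everywhere as $t\to0$. So it is a solution, regular on $(0,e^{s_0}]$, with profile $\psi$. Conversely, let $h$ be a solution with profile $\psi$. Then $|g|\lesssim\rho^{-2}$ by~\eqref{duhamel}, and $\|g(s)/\rho\|_\infty\to0$ by~\eqref{conv}. So $g\in X$ if $s_0$ is negative enough.

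\step{Step 2: The fixed point.}
From $G'=2k\sin^2$ and~\eqref{G}, we obtain, for $\|g\|_X,\|\tilde g\|_X\le1$,
$$
|\cN(0)|\lesssim\eta(s)\,w,\qquad|\cN(g)-\cN(\tilde g)|\lesssim\big(\eta(s)+\|g\|_X+\|\tilde g\|_X\big)|g-\tilde g| .
$$
Fix $\epsilon>0$ small. For all small $T=e^{s_0}$, the map $\cG\cN$ is $\frac12$-Lipschitz on the ball of radius $4\epsilon$ in $X$, and $\|\cG\cN(0)\|_X\le\frac\epsilon4$. For each $\xi\in\mathcal K$ with $\|\xi\|_X\le\epsilon$, the equation
$$
g=\xi+\cG\cN(g)
$$
has a unique solution $g_\xi$ in this ball. The map $\xi\mapsto g_\xi$ is Lipschitz and injective. Let $\mathcal D_T(\psi)$ be the set of the solutions $\psi+W+g_\xi$; it is homeomorphic to a closed ball of $\R^j$. Two of its elements which agree near $t=0$ are equal, by uniqueness for~\eqref{lift}.

Finally, let $h$ be any solution with profile $\psi$. For small $T$ we have $\|g\|_X\le\frac\epsilon2$. Then $\xi=g-\cG\cN(g)$ belongs to $\mathcal K$ and has norm at most $\epsilon$. So $g=g_\xi$. \qed

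\subsection{Proof of Theorem~\ref{thm:class}~(iii): the extremal solutions}
Let $\alpha\in(0,\alpha_1)$ satisfy $\psi_\alpha(\infty)=\ell$, and let $h_N$ be the solution with profile $\psi_\alpha$. Given a solution $h$, Lemma~\ref{lem:min} provides a solution $\underline h\le\min(h,h_N)$. Its profile has limit $\ell$ and lies below $\psi_\alpha$, so it is $\psi_\beta$ with $\beta\le\alpha$. Since $B$ is injective on $[0,\alpha_1]$, $\beta=\alpha$. By (ii), $h_N=\underline h\le h$ for small $t$. The upper bound follows by symmetry. \qed

\section{The threshold for uniqueness in $L^\infty$}\label{sec:unique}

\subsection{Proof of Theorem~\ref{thm:unique}~(i)}
If $|\ell-\frac\pi2|<\delta_1$, there are two nondegenerate profiles of index $0$ with limit $\ell$, and uniqueness fails by Theorem~\ref{thm:class}~(ii). If $|\ell-\frac\pi2|>\delta_1$, there is a single profile, which is nondegenerate of index $0$. By Theorem~\ref{thm:class}, any two solutions then agree near $t=0$, and are regular there. The next lemma makes the time of agreement uniform.

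\begin{lemma}\label{lem:ws}
If two solutions on $[0,T]$ agree near $t=0$ and one of them is regular on $(0,T]$, they agree on $[0,T]$.
\end{lemma}

\begin{proof}
Let $[0,t_1]$ be the largest interval of agreement, and suppose that $t_1<T$. The common value at $t_1$ tends to a multiple of $\pi$ as $r\to0$. The case $\ell=0$ of the preceding argument, applied at time $t_1$, gives agreement beyond $t_1$.
\end{proof}

\subsection{Construction of sub- and supersolutions}
By symmetry, it suffices to prove (ii) when $h_0\to\ell^*=\frac\pi2+\delta_1$. Write $\psi=\psi_{\alpha_1}$, $\ph=\ph_{\alpha_1}>0$ and $\omega=\rho/\sqrt{1+\rho^2}$. Let $\Theta$ and $\Xi$ be the solutions of
$$
\cL_\psi\Theta=\ph,\qquad\cL_\psi\Xi=\omega
$$
which are $O(\rho^3)$ at $0$. By Lemma~\ref{lem:inf}~(i),
$$
|\Theta|\lesssim\omega,\qquad\Theta=\theta+O(\rho^{-2})\text{ at infinity},\qquad|\Xi|\lesssim\omega\log(2+\rho),
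$$
and $|\partial_\alpha^i\psi_\alpha|\lesssim\omega$ for $i\le3$ and $\alpha$ near $\alpha_1$. As in~\eqref{Bpp}, $\theta\lim(-M\ph')=\int\ph^2M\,d\rho$, so $\theta>0$. We define
\begin{equation}\label{cd}
\kappa=-\tfrac12B''(\alpha_1)>0,\qquad c_d=\frac{\theta^2}{16\kappa}.
\end{equation}

\begin{lemma}\label{lem:barriers}
Fix $\kappa_1,c_1>0$. Let $a(s)$ solve
\begin{equation}\label{ric}
\theta a'=\kappa_1a^2+c_1s^{-2}
\end{equation}
on an interval of negative times, and set
$$
\sigma=(a^2+s^{-2})^{1/2},\qquad\chi^\pm=\psi_{\alpha_1+a}+a'\Theta\mp\sigma^{5/2}\Xi .
$$
If $\sigma$ is small enough, depending only on $d,\kappa_1,c_1$, then $\pm\cP\chi^\pm\ge0$ for $\rho\le\sigma^{-2}$. Moreover, as $\sigma\to0$,
\begin{equation}\label{edge}
\chi^\pm(s,\sigma^{-2})=\ell^*+(\kappa_1-\kappa)a^2+c_1s^{-2}+o(\sigma^2).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{ric}, $|a'|+|\sigma'|\lesssim\sigma^2$ and $|a''|\lesssim\sigma^3$. Let $\zeta=\chi^\pm-\psi_{\alpha_1+a}$. For $\rho\le\sigma^{-2}$ we have $|\zeta|\lesssim\sigma^2\omega$ and $|\zeta_s|\lesssim\sigma^3\omega$. Now
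$$
\cP\chi^\pm=a'(\ph_{\alpha_1+a}-\ph)\pm\sigma^{5/2}\omega+\zeta_s-\rho^{-2}\big[G(\psi_{\alpha_1+a}+\zeta)-G(\psi_{\alpha_1+a})-G'(\psi)\zeta\big].
$$
By~\eqref{G}, the bracket is $O(\sigma^3\omega^3)$. Hence $\cP\chi^\pm=(\pm\sigma^{5/2}+O(\sigma^3))\,\omega$. For~\eqref{edge}, note that at $\rho=\sigma^{-2}$ we have $\psi_{\alpha_1+a}=\ell^*-\kappa a^2+O(\sigma^3)$ and $\zeta=\theta a'+o(\sigma^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}~(ii)}
By Theorem~\ref{thm:profiles}, there are two profiles with limit $\ell^*$: the degenerate profile $\psi$, and a profile $\pi-\psi_\beta$ of index $0$. The latter is the profile of exactly one solution near $t=0$. By Theorem~\ref{thm:class} and Lemma~\ref{lem:ws}, uniqueness holds if no solution has profile $\psi$, and fails otherwise.

\step{Step 1: The outer region.}
Let $|x|\le s^2\sqrt t$. The heat kernel centered at $x$ has mass $O(|s|^{-3})$ outside the shell $|s|^{-1}\sqrt t<|y|<2s^2\sqrt t$. On this shell, $\log|y|=(\frac12+o(1))s$. By~\eqref{duhamel}, if $\Lambda\ge c$ near $0$, then every solution satisfies
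\begin{equation}\label{outer}
v\ge\ell^*+(4c-o(1))s^{-2}-C_0\rho^{-2}\qquad\text{for }\rho\le s^2,\ s\to-\infty.
\end{equation}
If $\Lambda\le c$ near $0$, then likewise $v\le\ell^*+(4c+o(1))s^{-2}+C_0\rho^{-2}$.

\step{Step 2: The case $\limsup\Lambda<c_d$.}
Take $\kappa_1=\kappa$ and $c_1=4c_d$. Then $a=\theta/(2\kappa|s|)$ solves~\eqref{ric}, and $\sigma$ is a constant multiple of $1/|s|$. By Step 1 and~\eqref{edge}, the solution $\underline h$ of Lemma~\ref{lem:min} satisfies $\underline v\le\chi^+$ on $\rho=\sigma^{-2}$, for $s$ near $-\infty$. By that lemma, $\underline v\le\chi^+\lesssim\rho$ for $\rho\le\sigma^{-2}$. So the profile of $\underline h$ is $\psi$, and uniqueness fails.

\step{Step 3: The case $\liminf\Lambda>c>c_d$.}
Suppose that $h$ has profile $\psi$. Choose $\kappa_1\in(0,\kappa)$ and $c_1\in(0,4c)$ with $4\kappa_1c_1>\theta^2$. Fix a small $\epsilon>0$. For $s_1$ very negative, let $a$ solve~\eqref{ric} with $a(s_1)=-\epsilon$. The function $y=|s|a$ satisfies
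$$
|s|\,y'=\theta^{-1}(\kappa_1y^2-\theta y+c_1)\ge\nu(1+y^2)
$$
for some $\nu>0$. Hence $a$ increases to the value $\epsilon$ at a time $s_2\le e^{-\pi/\nu}s_1$. In particular $s_2\to-\infty$ as $s_1\to-\infty$, and we may assume that $|s|\ge\epsilon^{-2}$ on $[s_1,s_2]$. Then $\sigma\le2\epsilon$ on this interval.

We compare $v$ and $\chi^-$ for $s_1\le s\le s_2$, $\rho\le\sigma^{-2}$. On $\rho=\sigma^{-2}$, \eqref{edge} and~\eqref{outer} give, for small $\epsilon$,
$$
v-\chi^-\ge(\kappa-\kappa_1)a^2+(4c-c_1)s^{-2}-o(\sigma^2)\ge0 .
$$
At $s=s_1$, for $\rho\le\sigma^{-2}\le\epsilon^{-2}$, Taylor's formula gives
$$
\chi^--\psi=-\epsilon\ph+\epsilon^2\Big(\frac12\partial_\alpha^2\psi_\alpha\big|_{\alpha=\alpha_1}+\frac{\kappa_1}\theta\Theta\Big)+o(\epsilon^2)\,\omega .
$$
The expression in parentheses is $O(\omega)$ and tends to $\kappa_1-\kappa<0$ at infinity, while $\omega\lesssim\ph$ on bounded intervals. So $\chi^-(s_1)\le\psi-c'\epsilon^2\omega$ for some $c'>0$, if $\epsilon$ is small. By~\eqref{conv}, $v(s_1)\ge\chi^-(s_1)$ if $s_1$ is negative enough.

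The comparison principle for~\eqref{lift} now gives $v(s_2)\ge\chi^-(s_2)$, hence $v_\rho(s_2,0)\ge\alpha_1+\epsilon$. As $s_1\to-\infty$, this contradicts~\eqref{conv}. \qed

\section{Data without a limit at the origin}\label{sec:rough}

\subsection{Proof of Theorem~\ref{thm:rough}~(i)}
Existence is part of Lemma~\ref{lem:reg}. Let $h_1,h_2$ be solutions with the same data, such that $|h_i|\le L<\frac\pi2$ for $t\le t_0$, $r\le2r_0$. Let $H=h_1-h_2$. By~\eqref{duhamel}, $|H|\lesssim t/r^2$.

\step{Step 1: Region $r\le2r_0$.}
Define $y_i$ by $\tanh y_i=\sin h_i$. Then
$$
(\partial_t-\Delta)y_i+A_i\tanh y_i=0,\qquad A_i=\frac k{r^2}+(\partial_ry_i)^2 .
$$
So $Y=y_1-y_2$ satisfies $Y_t-\Delta Y+bY_r+cY=0$, where
$$
b=\tfrac12(\tanh y_1+\tanh y_2)\,\partial_r(y_1+y_2),\qquad c\ge\tfrac\beta2(A_1+A_2),\qquad\beta=\cos^2L .
$$
We have $|b|/r\le\frac12(A_1+A_2)$ and $0<\beta\le d-2$. Hence $r^{-\beta}$ is a supersolution, and so are the positive constants. Compare the bounded functions $\pm Y$ with a constant plus $\epsilon r^{-\beta}$, and let $\epsilon\to0$. As $|Y|$ and $|H|$ are comparable, we get for $t_1\le t_0$
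\begin{equation}\label{in}
\sup_{t\le t_1,\ r\le2r_0}|H|\le C(L)\sup_{t\le t_1}|H(t,2r_0)| .
\end{equation}

\step{Step 2: Region $r\ge r_0$.}
Here $|H_t-\Delta H|\le kr_0^{-2}|H|$. Let $\Omega$ be the bounded solution of the heat equation in $\{r>r_0\}$ with initial value $0$ and boundary value $1$. By the maximum principle,
\begin{equation}\label{out}
|H(t,r)|\le e^{kt/r_0^2}\,\Omega(t,r)\sup_{t'\le t}|H(t',r_0)| .
\end{equation}
Since $\Omega(t,2r_0)\to0$ as $t\to0$, \eqref{in} and~\eqref{out} force $H=0$ for small $t$. \qed

\subsection{Proof of Theorem~\ref{thm:rough}~(ii)}
Choose $L$ and $R$ such that
$$
\limsup_{r\to0}|h_0|+C_0R^{-2}<L<\frac\pi2-\delta_1-C_0R^{-2}.
$$
Let $h$ be a solution. By~\eqref{duhamel}, $|h|\le L$ at the points near $(0,0)$ where $\rho\ge R$. By Lemma~\ref{lem:bar}, $v\le\psi$ for $\rho\le R$ and $s$ near $-\infty$, where $\psi$ is a profile with $\psi(R)=L$. Its limit $\ell'$ lies in $(0,\frac\pi2-\delta_1)$, by Lemma~\ref{lem:basic} and~\eqref{duhamel}.

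The continuous function $\alpha\mapsto\sup\psi_\alpha$ takes the value $\ell'$ on $(0,\alpha_1)$. By Lemma~\ref{lem:basic}, the corresponding $\psi_\alpha$ increases to $\ell'$. By Theorem~\ref{thm:profiles}, it equals $\psi$. So $v\le L$ for $\rho\le R$ as well. The same applies to $-h$. Thus every solution satisfies $|h|\le L$ near $(0,0)$, and is regular for small $t$ by Corollary~\ref{cor:reg}. Part (i) and Lemma~\ref{lem:ws} show that uniqueness holds.

If $\|h_0\|_\infty<\frac\pi2-\delta_1$, Lemma~\ref{lem:reg} gives a global solution with $|h|\le\|h_0\|_\infty$. It is regular for all $t>0$ by Corollary~\ref{cor:reg}, so Lemma~\ref{lem:ws} applies on every interval. \qed

\subsection{Proof of Theorem~\ref{thm:rough}~(iii)}
We have $\limsup h_0<\psi_{\alpha_1}(\infty)$. By~\eqref{duhamel}, the solution of Lemma~\ref{lem:min} satisfies $\underline v(s,R)\le\psi_{\alpha_1}(R)$ for some large $R$ and all $s$ near $-\infty$. Hence $\underline v\le\psi_{\alpha_1}$ for $\rho\le R$. By symmetry, some solution satisfies $v\ge\pi-\psi_{\alpha_1}$ in such a region. The two differ at all small times. \qed

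\appendix

\section{The ODE at infinity}

The following facts are close to those in~\cite[Appendix A]{GGM}.

\begin{lemma}\label{lem:inf}
\begin{itemize}
\item[(i)] If $|\cA y|\lesssim\rho^{-2}(1+|y|)$ on $[1,\infty)$, then $|y'|\lesssim\rho^{-3}$. If $|\cA y|\lesssim1+\rho^{-2}|y|$, then $|y|\lesssim\log(2+\rho)$. Every solution $S$ of~\eqref{ode} has a limit $S(\infty)$. It is a smooth function of $(S(1),S'(1))$, and differentiation in these data commutes with the limit.
\item[(ii)] There is $R_0$ such that any nonzero solution of $\cA y=c(\rho)\rho^{-2}y$, with $|c|\le k$, has at most one zero in $[R_0,\infty]$, infinity included.
\item[(iii)] If such a solution vanishes at infinity, then $y=O(1/(\rho M))$, and $My'$ has a finite nonzero limit.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Integrate $(My')'=M\cA y$, use $M(\rho)^{-1}\int_1^\rho M(\sigma)\sigma^{-j}\,d\sigma\lesssim\rho^{-j-1}$, and apply Gronwall's lemma to $\sup_{[1,\rho]}|y|$. The first estimate applies inductively to $S$ and its derivatives in the data, locally uniformly in the data.

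(ii) Suppose that $y(\rho_1)=0$ and $(My')(\rho_1)=1$, with $\rho_1\ge R_0$. Let $y_0(\rho)=\int_{\rho_1}^\rho M^{-1}$. Integrating twice gives $|y-y_0|(\rho)\le\frac13\sup_{[\rho_1,\rho]}|y|$ if $R_0$ is large. Since $y_0$ increases, $\sup_{[\rho_1,\rho]}|y|\le\frac32y_0(\rho)$. Hence $y\ge\frac12y_0>0$ on $(\rho_1,\infty]$.

(iii) Near infinity, the equation
$$
y(\rho)=\int_\rho^\infty\frac1{M(\sigma)}\Big(1+\int_\sigma^\infty\frac{Mcy}{\sigma'^2}\,d\sigma'\Big)d\sigma
$$
can be solved by contraction for the norm $\sup\rho M|y|$. Its solution satisfies $My'\to-1$. By (ii), the solutions vanishing at infinity form a space of dimension at most one.
\end{proof}

\section{General properties of bounded solutions}

\subsection{Regularity and existence}

\begin{lemma}\label{lem:reg}
\begin{itemize}
\item[(i)] There is $C_0=C_0(d)$ such that every solution satisfies
\begin{equation}\label{duhamel}
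|h-e^{t\Delta}h_0|\le C_0\,t/r^2=C_0\rho^{-2}.
\end{equation}
Solutions are smooth in $\{t>0,\ r>0\}$, with local bounds depending only on $\|h\|_\infty$. Conversely, a bounded classical solution in this set which tends to $h_0$ in $L^1_{\rm loc}$ as $t\to0$ is a solution.
\item[(ii)] Every $h_0\in L^\infty$ has a global solution with the following properties. If $\|h_0\|_\infty\le L$ and $F(L)\ge0$, then $|h|\le L$. If $\limsup_{r\to0}|h_0|<L<\frac\pi2$, then $|h|\le L$ near $(0,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bound follows from Duhamel's formula and $e^{t\Delta}|x|^{-2}\lesssim|x|^{-2}$. Smoothness is interior parabolic regularity. For the converse, cutting off a test function at $r\sim\epsilon$ produces errors $O(\epsilon^{d-2})$.

(ii) Replace $r^{-2}$ by $(r^2+\epsilon)^{-1}$ in~\eqref{eq}. The resulting problem is globally well posed, and its solutions satisfy~\eqref{duhamel}. A constant $L$ with $F(L)\ge0$ is a supersolution, which gives the first bound. For the second, \eqref{duhamel} gives $|h|\le L$ on $\{r=r_0,\ t\le t_0\}$, for small $r_0,t_0$ independent of $\epsilon$. The maximum principle extends this to $r\le r_0$. A subsequence converges to a solution as $\epsilon\to0$.
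\end{proof}

\subsection{Comparison with profiles}

\begin{lemma}\label{lem:bar}
Let $h$ be a solution with $v\le K$ on $(-\infty,s_0]\times(0,R]$, where $F(K)\ge0$; for instance, $K$ can be a large multiple of $\pi$. Suppose that $v(s,R)\le L\le K$ for $s\le s_0$. Then there is a profile $\psi$ with $\psi(R)=L$ such that $v\le\psi\le K$ on $(-\infty,s_0]\times(0,R]$.
\end{lemma}

\begin{proof}
Let $H$ solve $\cP H=0$ for $s>0$, $\epsilon<\rho<R$, with
$$
H(0,\rho)=H(s,\epsilon)=K,\qquad H(s,R)=L+(K-L)e^{-s}.
$$
Since $K$ is a supersolution, $H\le K$ and $H$ is nonincreasing in $s$. It is bounded below by any multiple of $\pi$ less than $L$. So it converges to a solution $\psi^\epsilon$ of~\eqref{ode} with $\psi^\epsilon(R)=L$.

For $s\le s_0$ and $s'>0$, comparison on $[s-s',s]\times[\epsilon,R]$ gives $v(s,\cdot)\le H(s',\cdot)$. Hence $v\le\psi^\epsilon$. As $\epsilon\to0$, a subsequence of $\psi^\epsilon$ converges to a bounded solution of~\eqref{ode} on $(0,R]$. It extends to a profile by Lemma~\ref{lem:inf}.
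\end{proof}

\begin{corollary}\label{cor:reg}
Let $h$ be a solution. Suppose that $|v(s,R)|\le\frac\pi4$ for $s\le s_0$, or that $|v|\le L$ on $(-\infty,s_0]\times(0,R]$ with $0<L<\frac\pi2$. Then $|v|\lesssim\rho$ for $s\le s_0$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:bar} to $\pm h$, with $L=\frac\pi4$ in the first case and $K=L$ in the second. By Lemma~\ref{lem:basic}, the resulting profile is some $\psi_\alpha$ in both cases.
\end{proof}

\subsection{The minimal solution}

\begin{lemma}\label{lem:min}
Let $N$ be an integer with $N\pi>\|h_0\|_\infty$. There is a solution $\underline h$ which lies below every solution $h\ge-N\pi$ with the same data.

Moreover, let $R(s)>0$ be continuous, with $e^{s/2}R(s)\to0$ as $s\to-\infty$. Let $\chi\ge-N\pi$ be smooth and satisfy $\cP\chi\ge0$ on $\{s\le s_0,\ 0<\rho\le R(s)\}$. If $\underline v\le\chi$ for $\rho=R(s)$, then $\underline v\le\chi$ on this set.
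\end{lemma}

\begin{proof}
Let $h^\epsilon$ solve~\eqref{eq} in $\{r>\epsilon\}$, with $h^\epsilon=-N\pi$ on $r=\epsilon$. By comparison, $|h^\epsilon|\le N\pi$, $h^\epsilon$ increases as $\epsilon$ decreases, and $h^\epsilon$ lies below every solution $h\ge-N\pi$. Let $\underline h=\lim h^\epsilon$. It lies between $h^\epsilon$ and the solution of Lemma~\ref{lem:reg}~(ii), so it takes the data $h_0$. By Lemma~\ref{lem:reg}~(i), it is a solution.

The set $\{s\le s_0,\ \rho\le R(s),\ r\ge\epsilon\}$ is compact in $\{t>0,\ r>0\}$. Its parabolic boundary lies on $r=\epsilon$ and on $\rho=R(s)$, where $h^\epsilon\le\chi$. So $h^\epsilon\le\chi$ on this set, and we let $\epsilon\to0$.
\end{proof}

\end{document}
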